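\documentclass[leqno,11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\LOR{\mathcal L_{\mathrm{OR}}}
\newcommand\io{\mathsf{IOpen}}
\newcommand\teip{\mathsf{TEIP}}
\newcommand\teipe{\mathsf{TEIP}_{2^x}}
\newcommand\teipg{\mathsf{TEIP}^+_{2^x}}
\newcommand\teipp{\mathsf{TEIP}_{P_2}}
\newcommand\pwin{\mathrm{PWin}}
\newcommand\p[1]{\langle#1\rangle}
\newcommand\fl[1]{\lfloor#1\rfloor}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title{A short proof of the axiomatization\\ of exponential integer parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Je\v r\'abek's axiomatization of exponential integer parts of real-closed exponential fields,
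in all three of its languages, with and without the growth axiom. The original proof secures the growth axiom by a long
back-and-forth construction in a recursively saturated model. We start instead from an exponential that already grows
fast, and fit it to the given integer part by a linear change of variable in an ultrapower.
\end{abstract}

\section{Introduction}

Shepherdson~\cite{sheph} showed that the models of $\io$, arithmetic with quantifier-free induction, are the
nonnegative parts of integer parts of real-closed fields. When the field carries an exponential, it is natural to
require that the nonnegative integers be closed under it. This leads to Ressayre's~\cite{ress} exponential integer
parts (EIP) of real-closed exponential fields (RCEF), and to the problem of finding the theory that takes over the role
of~$\io$.

The problem was solved by Je\v r\'abek~\cite[Thms.~3.2, 3.8, 3.9, 4.7]{teip}. In a language with $2^x$, the answer is a
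finite extension $\teipe$ of $\io$, or a variant $\teipg$ if the field is to obey the growth axiom $\exp(x)>x$ (GA).
With only a predicate $P_2$ for powers of~$2$, it is another finite extension $\teipp$. In the language of ordered
rings, it is a theory $\teip$ whose axioms say that the second player wins a certain game. In the last two languages,
GA makes no difference. Related analogues of Shepherdson's theorem, mostly concerned with the binary operation $x^y$,
are due to Boughattas and Ressayre~\cite{br} and Kovalyov~\cite{kov1,kov3}. Kovalyov~\cite{kov2} also adapted the
$2^x$ case of Je\v r\'abek's argument to exponentials that need not be surjective. For the other two languages, we know
of no proof besides the original one.

The difficult step in~\cite{teip} is to produce an exponential that has a prescribed set of powers of~$2$ and
satisfies GA. There, the function is built one value at a time in a countable recursively saturated model. Congruences
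and growth inequalities have to be maintained for all rational linear combinations of the values chosen so far, and the
two directions of the back-and-forth need separate estimates, which take several pages.

We prove all four theorems without this construction. By joint consistency, we may assume that the field has
\emph{some} fast-growing exponential $\exp$, unrelated to the integer part~$I$. The logarithms of the prescribed powers
of~$2$ then generate a second integer part $B$ of the additive group of the field. Our main observation
(Lemma~\ref{lem:move}) is that in an ultrapower, $I$ can be moved onto~$B$ by an additive automorphism $\sigma$ close to
the identity. The function $\exp\circ\,\sigma$ has the right powers of~$2$, and it inherits its growth from~$\exp$. To
find $\sigma$, we only need to choose two complements of a subspace of a vector space. The argument treats the cases
with and without GA together, and it uses neither recursive saturation nor the completeness of Presburger arithmetic.

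The easy steps surrounding this lemma are adapted from~\cite{teip}; we prove them in full and indicate their sources.
The lemma has precedents as well. Assembling exponentials along a lexicographic decomposition of the additive group is a
standard technique, see Kuhlmann~\cite{kuhl}. Je\v r\'abek precomposes an exponential with an additive isomorphism
in~\cite[\S3]{vtc} (obtaining GA by back-and-forth), and he uses divisible subgroups of $\Z$-groups to study their
automorphisms in~\cite{rigid}.

After the definitions and quoted results in Section~\ref{sec:prelim}, we treat the languages with $2^x$ and $P_2$ in
Section~\ref{sec:exp}, and the language of ordered rings in Section~\ref{sec:or}. Section~\ref{sec:disc} contains a few
remarks on the method.

\section{Preliminaries}\label{sec:prelim}

We write $\LOR=\p{0,1,+,\cdot,<}$, and use the same letter for a structure and its domain. The theory $\io$ consists of
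the axioms for nonnegative parts of discrete ordered rings, together with induction for quantifier-free
$\LOR$-formulas.

Let $R$ be an ordered field. An \emph{additive integer part} of~$R$ is a subgroup $A$ of $\p{R,+}$ with least positive
element~$1$ such that $R=A+[-1,1]$. Notice that
\begin{equation}\label{eq:std}
A\cap[-m,m]=\Z\cap[-m,m]\qquad\text{for all }m\in\N.
\end{equation}
An \emph{integer part} (\emph{IP}) is an additive integer part $I$ that is also a subring. Given an IP~$I$, we let
$\fl x$ be the unique element of~$I$ with $\fl x\le x<\fl x+1$.

\begin{Thm}[Shepherdson~\cite{sheph}]\label{thm:sheph}
The models of $\io$ are exactly the structures $I_{\ge0}$, where $I$ is an IP of a real-closed field.\qed
\end{Thm}

A \emph{real-closed exponential field} (\emph{RCEF}) is a real-closed field $R$ equipped with an isomorphism
$\exp\colon\p{R,+,<}\to\p{R_{>0},\cdot,<}$ such that $\exp(1)=2$. The \emph{growth axiom} (\emph{GA}) is
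$\forall x\,\exp(x)>x$. An \emph{exponential integer part} (\emph{EIP}) of $\p{R,\exp}$ is a set $M=I_{\ge0}$ closed
under $\exp$, where $I$ is an IP of~$R$. It is an $\LOR$-structure, which we may expand by interpreting $2^x$ as the
restriction of $\exp$ to~$M$, or a unary predicate $P_2$ as the image $\exp[M]$.

To show that $T$ axiomatizes the first-order theory of a class of structures, we will check that $T$ holds in the
class, and that each model of~$T$ is elementarily equivalent to a member of the class. Apart from the compactness,
L\"owenheim--Skolem, and \L o\'s theorems, we use Tarski's theorem that the theory of real-closed fields is complete,
and Robinson's joint consistency theorem (all of these can be found in~\cite{hodges}):

\begin{Thm}[Robinson]\label{thm:rob}
If two consistent theories both include a complete theory in the intersection of their languages, then their union is
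consistent.\qed
\end{Thm}

As in~\cite[Thm.~3.2]{teip}, this provides an exponential to start from, although the integers need not be closed
under it.

\begin{Lem}\label{lem:start}
Every model of $\io$, possibly in an expanded language, has an elementary extension whose $\LOR$-reduct is $I_{\ge0}$
for an IP $I$ of a RCEF $\p{R,\exp}$ satisfying
\begin{equation}\label{eq:fast}
\forall x\:\exp\bigl(\tfrac23x\bigr)>x.
\end{equation}
\end{Lem}
\begin{proof}
The RCEF $\p{\R,2^x}$ satisfies~\eqref{eq:fast}, since $e^t\ge et$ and $e\ln2>\frac32$. Place the given model in a
real-closed field by Theorem~\ref{thm:sheph}, and expand the field with predicates for the integer part and for the
additional structure of the model. Apply Theorem~\ref{thm:rob} to the elementary diagram of this expansion and the
theory of $\p{\R,2^x}$, the latter written with a new symbol $\exp$. The common language is $\LOR$, and both theories
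include the complete theory of real-closed fields.
\end{proof}

\section{Exponential integer parts with $2^x$ or $P_2$}\label{sec:exp}

We first dispose of the language with $2^x$. Here the original argument is already short, and we follow it.

\begin{Def}
The theory $\teipe$ consists of $\io$ and
\begin{align}
\tag{$2^x$-IP}\label{ax:eip}&x>0\to\exists y\:x<2^y\le2x,\\
\tag{$2^x$-Mul}\label{ax:mul}&2^{x+y}=2^x2^y,\\
\tag{$2^x$-Pos}\label{ax:pos}&2^x>0.
\end{align}
Strengthening \eqref{ax:pos} to $2^x>x$ gives the theory $\teipg$.
\end{Def}

\begin{Thm}[Je\v r\'abek]\label{thm:exp}
In $\LOR\cup\{2^x\}$, the theory of EIP of RCEF is axiomatized by $\teipe$, and that of EIP of RCEF with GA by $\teipg$.
\end{Thm}
\begin{proof}
An EIP satisfies $\io$ by Theorem~\ref{thm:sheph}, and \eqref{ax:eip} with $y=\fl{\exp^{-1}(x)}+1$. It inherits the
other axioms from the field.

Conversely, let $\p{M,f}\vDash\teipe$. By Lemma~\ref{lem:start}, we may assume $M=I_{\ge0}$ for an IP $I$ of a RCEF
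$\p{R,\exp}$. By \eqref{ax:mul} and~\eqref{ax:pos}, $f$ extends to a homomorphism $\p{I,+}\to\p{R_{>0},\cdot}$. Axiom
\eqref{ax:eip} gives $y\in M$ with $f(y)=2$. Writing $y=2z+\varepsilon$ with $z\in M$ and $\varepsilon\in\{0,1\}$, we
get $2=f(z)^2f(1)^\varepsilon$, so discreteness forces $f(z)=1$ and $f(1)=2$. Extend $f$ to~$R$ by
\[E(x)=f(\fl x)\exp(x-\fl x).\]
This is a homomorphism $\p{R,+}\to\p{R_{>0},\cdot}$, because $\fl{x+y}-\fl x-\fl y$ is $0$ or~$1$, and $f$ agrees with
$\exp$ at these two points. It is strictly increasing, as $E(x)=\exp(x)>1$ for $0<x<1$, and $E(x)\ge2f(\fl x-1)\ge2$ for
$x\ge1$.

Given $y\in R_{\ge1}$, axiom \eqref{ax:eip} applied to $\fl y$ yields $a\in M$ with $y<f(a)\le2y$. Then
$1\le y/f(a-1)<2$, whence $y=f(a-1)\exp(r)=E(a-1+r)$ for some $r\in[0,1)$. The image of~$E$ is a group, so it is all
of~$R_{>0}$. Thus $\p{R,E}$ is a RCEF with EIP $\p{M,f}$. If $\p{M,f}\vDash\teipg$, then GA holds as well, since
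$E(x)\ge f(\fl x)\ge\fl x+1>x$ for $x\ge0$.
\end{proof}

We turn to the language with~$P_2$. Along with the theory, we introduce the form of its axioms that we will actually use
(cf.\ \cite[Def.~3.6]{teip}).

\begin{Def}
The theory $\teipp$ consists of $\io$ and
\begin{align}
\tag{$P_2$-IP}\label{ax:pip}&x>0\to\exists u\:(P_2(u)\land u\le x<2u),\\
\tag{$P_2$-Div}\label{ax:div}&P_2(u)\land P_2(v)\land u\le v\to\exists w\:(P_2(w)\land uw=v).
\end{align}
A \emph{scale} in $M\vDash\io$ is a set $P\subseteq M_{>0}$ such that
\begin{align}
\tag{S1}\label{s1}&\text{for each $x\in M_{>0}$, some $u\in P$ satisfies $u\le x<2u$},\\
\tag{S2}\label{s2}&\text{no $u,v,w\in P$ satisfy $uv<w<2uv$}.
\end{align}
\end{Def}

The next two lemmas are variants of \cite[Lemmas~3.4, 3.5, 3.7]{teip}.

\begin{Lem}\label{lem:scale}
If $\p{M,P}\vDash\teipp$, then $P$ is a scale.
\end{Lem}
\begin{proof}
Condition \eqref{s1} is \eqref{ax:pip}. It gives $1\in P$, hence $0\notin P$ by~\eqref{ax:div}. If $u,v,w\in P$ and
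$uv<w<2uv$, then two applications of~\eqref{ax:div} give $w/u\in P$ and $w/(uv)\in P$. But $M$ has no element strictly
between $1$ and~$2$.
\end{proof}

\begin{Lem}\label{lem:log}
Let $I$ be an IP of a RCEF $\p{R,\exp}$, and $P$ a scale in $I_{\ge0}$. Then $P=\exp[B_{\ge0}]$ for an additive integer
part $B$ of~$R$.
\end{Lem}
\begin{proof}
Taking $x=1,2$ in~\eqref{s1}, we get $1,2\in P$. Also, \eqref{s1} holds for all $x\in R_{\ge1}$, as we may apply it
to~$\fl x$. Given $u,v\in P$, choose $w\in P$ with $w\le2uv-1<2w$. Given $u\le w$ in~$P$, choose $v\in P$ with
$v\le w/u<2v$. In both cases $uv\le w<2uv$, so $w=uv$ by~\eqref{s2}. Consequently, $G=\{w/u:u,w\in P\}$ is a
multiplicative group with $G_{\ge1}=P$.

Put $B=\exp^{-1}[G]$. This is an additive group with $\exp[B_{\ge0}]=P$, and its least positive element is
$\exp^{-1}(2)=1$. If $x\ge0$, then \eqref{s1} applied to $\exp(x)$ gives $b\in B$ with $b\le x<b+1$. By symmetry,
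$R=B+[-1,1]$.
\end{proof}

We now have two additive integer parts, $I$ and~$B$, and if they were equal, $\p{I_{\ge0},P}$ would be an EIP. The
following lemma moves one onto the other. The point is that in an ultrapower, they agree on a convex subgroup that is
large enough for each of them to contain a complement of it.

\begin{Lem}\label{lem:move}
Let $A$ and $B$ be additive integer parts of an ordered field~$R$, and let $\p{R^*,A^*,B^*}$ be the ultrapower of
$\p{R,A,B}$ by a nonprincipal ultrafilter on~$\N$. Then $\p{R^*,1,+,<}$ has an automorphism $\sigma$ such that
$\sigma[A^*]=B^*$, and $\sigma(x)>\frac23x$ for all $x>0$.
\end{Lem}
\begin{proof}
We regard $R^*$ as a vector space over~$\Q$. Let $c\in R^*$ be the class of the sequence $\p{n!:n\in\N}$, and
\[C=\{x\in R^*:|x|\le kc\text{ for some }k\in\N\}.\]
This is a convex subspace containing~$1$. By \eqref{eq:std} with $m=k\cdot n!$ and \L o\'s's theorem,
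\begin{equation}\label{eq:agree}
A^*\cap C=B^*\cap C.
\end{equation}

Multiplying $R^*=A^*+[-1,1]$ by~$c$ shows that $R^*=cA^*+C$. We can therefore extend a basis of~$C$ to a basis of~$R^*$
using vectors from~$cA^*$; let $D$ be the span of the added vectors. For each $q\in\Q$, the number $q\cdot n!$ is an
integer for all large~$n$, so $qcA^*\subseteq A^*$ by \L o\'s's theorem. Hence $D\subseteq A^*$. Arguing in the same way
for~$B$, we obtain
\[R^*=C\oplus D=C\oplus D',\qquad D\subseteq A^*,\quad D'\subseteq B^*,\]
and consequently,
\begin{equation}\label{eq:split}
A^*=(A^*\cap C)\oplus D,\qquad B^*=(B^*\cap C)\oplus D'.
\end{equation}

Let $\sigma$ be the linear automorphism of~$R^*$ that is the identity on~$C$, and sends each $d\in D$ to the unique
element of~$D'$ congruent to $d$ modulo~$C$. Then $\sigma(1)=1$, and $\sigma[A^*]=B^*$ by \eqref{eq:agree}
and~\eqref{eq:split}.

Finally, let $x>0$. If $x\in C$, then $\sigma(x)=x$. If not, then $x/3$ exceeds every element of~$C$, including
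$x-\sigma(x)$. In either case $\sigma(x)>\frac23x>0$, which also shows that $\sigma$ preserves the order.
\end{proof}

\begin{Prop}\label{prop:main}
If $P$ is a scale in $M\vDash\io$, then $\p{M,P}$ has an elementary extension which is, in the language
$\LOR\cup\{P_2\}$, an EIP of a RCEF with GA.
\end{Prop}
\begin{proof}
By Lemma~\ref{lem:start}, we may assume $M=I_{\ge0}$ for an IP $I$ of a RCEF $\p{R,\exp}$ satisfying~\eqref{eq:fast}.
Take $B$ from Lemma~\ref{lem:log}, and let $\p{R^*,\exp^*,I^*,B^*,P^*}$ be the ultrapower of $\p{R,\exp,I,B,P}$ by a
nonprincipal ultrafilter on~$\N$. With $\sigma$ given by Lemma~\ref{lem:move} for $A=I$, put
\[E(x)=\exp^*(\sigma(x)).\]
Then $\p{R^*,E}$ is a RCEF, and
\[E[I^*_{\ge0}]=\exp^*[B^*_{\ge0}]=P^*\subseteq I^*_{\ge0}.\]
Thus the elementary extension $\p{I^*_{\ge0},P^*}$ of $\p{M,P}$ is an EIP of $\p{R^*,E}$. The inequality $E(x)>x$ is
trivial for $x\le0$, while for $x>0$, we have $E(x)>\exp^*(\frac23x)>x$ by~\eqref{eq:fast}.
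\end{proof}

\begin{Thm}[Je\v r\'abek]\label{thm:pow}
In $\LOR\cup\{P_2\}$, the theory of EIP of RCEF and the theory of EIP of RCEF with GA are both axiomatized by $\teipp$.
\end{Thm}
\begin{proof}
An EIP satisfies $\io$. It satisfies \eqref{ax:pip} with $u=\exp(\fl{\exp^{-1}(x)})$, and \eqref{ax:div} because
$\exp(b)=\exp(a)\exp(b-a)$. Conversely, every model of $\teipp$ is elementarily equivalent to an EIP of a RCEF with GA by
Lemma~\ref{lem:scale} and Proposition~\ref{prop:main}.
\end{proof}

\section{Exponential integer parts in the language of ordered rings}\label{sec:or}

In $\LOR$, we cannot name a scale, but we can say that its elements can be supplied on demand. This is the power-of-$2$
game of~\cite{teip}. In round~$i$, the first player names $x_i>0$, and the second must answer with $u_i$ such that
$u_i\le x_i<2u_i$. The second player wins if the answers never violate~\eqref{s2}.

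\begin{Def}
For $n\in\N$, let $\theta_n(\vec x,\vec u)$ be the formula
\[\bigwedge_{i<n}(x_i>0\to u_i\le x_i<2u_i)\land\bigwedge_{h,i,j<n}\neg(u_iu_j<u_h<2u_iu_j),\]
and let $\pwin^0_n$ be the sentence
$\forall x_0\,\exists u_0\dots\forall x_{n-1}\,\exists u_{n-1}\,\theta_n(\vec x,\vec u)$. The theory $\teip$ consists of
$\io$ and all the sentences $\pwin^0_n$.
\end{Def}

Following~\cite{teip}, we obtain a scale by playing against an enumeration of a countable model. The strategy for this
infinite play comes directly from compactness.

\begin{Thm}[Je\v r\'abek]\label{thm:or}
In $\LOR$, the theory of EIP of RCEF and the theory of EIP of RCEF with GA are both axiomatized by $\teip$.
\end{Thm}
\begin{proof}
An EIP is a model of $\io$ with a scale, by Theorem~\ref{thm:pow} and Lemma~\ref{lem:scale}. Choosing each $u_i$ from
the scale according to~\eqref{s1} (and $u_i=1$ if $x_i=0$) shows that it satisfies $\pwin^0_n$.

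Conversely, let $M\vDash\teip$. Introduce an $(i+1)$-ary function symbol $s_i$ for each $i\in\N$, and let $S_n$ be the
Skolem form of $\pwin^0_n$:
\[\forall\vec x\:\theta_n\bigl(\vec x,s_0(x_0),s_1(x_0,x_1),\dots,s_{n-1}(x_0,\dots,x_{n-1})\bigr).\]
For each~$n$, the structure $M$ expands to a model of~$S_n$, and $S_n$ implies $S_m$ for $m\le n$. By compactness and
the L\"owenheim--Skolem theorem, $\mathrm{Th}(M)\cup\{S_n:n\in\N\}$ has a countable model~$N$. Enumerate $N_{>0}$ as
$\{a_i:i\in\N\}$, and put $b_i=s_i(a_0,\dots,a_i)$. Then $\theta_n(a_0,\dots,a_{n-1},b_0,\dots,b_{n-1})$ holds for
every~$n$, which means that $\{b_i:i\in\N\}$ is a scale in~$N$. By Proposition~\ref{prop:main}, the $\LOR$-reduct
of~$N$, and therefore~$M$, is elementarily equivalent to an EIP of a RCEF with GA.
\end{proof}

\section{Discussion}\label{sec:disc}

Je\v r\'abek~\cite[\S3]{teip} considers obtaining GA by joint consistency with the theory of $\p{\N,+,<,2^x}$, and
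explains why this fails: that theory imposes restrictions on powers of~$2$, such as indivisibility by~$3$, which do not
follow from $\teipp$. Our proof avoids the obstacle because the theory we import, that of $\p{\R,2^x}$, says nothing about
the integer part. The link with the integers is made afterwards by~$\sigma$, which leaves the ring $I^*$ and the set
$P^*$ as they are.

The back-and-forth in~\cite{teip} shows along the way that a countable recursively saturated model of $\teipp$ expands to
a model of $\teipg$ in which $P_2$ is the range of~$2^x$. This is not needed for the axiomatizations, but it can be
recovered from Proposition~\ref{prop:main}. Indeed, by Barwise and Schlipf~\cite{bs}, a countable recursively saturated
structure in a finite language expands to a model of any sentence, in a larger language, that holds in an expansion of
one of its elementary extensions. For arbitrary countable models, the passage to an elementary extension in
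Proposition~\ref{prop:main} is unavoidable, by \cite[Example~3.10]{teip}.

\end{document}
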